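\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lema}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{defe}[subsection]{Definition}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cb}{\mathcal C_{\bullet}}

\title[The log-symplectic form from the smooth locus]{The log-symplectic form on the
degeneration of moduli of Higgs bundles, from its smooth locus}
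\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
In \cite{Das}, Das proved that Hitchin's symplectic form extends to a relative
log-symplectic form on the Gieseker degeneration of the moduli space of Higgs bundles. We
give a short proof. Comparing two orders of vanishing shows that the underlying curve is
never modified over the smooth locus of the degeneration. On that locus Serre duality
supplies the form, and Hartogs' theorem extends both the form and its inverse to the rest.
The modular description of the log-tangent space and the Poisson ranks on the closed fibre
follow as corollaries.

\section{\textbf{Introduction}}

A standard way to study moduli of bundles on a smooth curve is to let the curve acquire a
node. The method works best when the moduli space then acquires only normal crossings. For
vector bundles such a degeneration is due to Gieseker \cite{Gie} and to Nagaraj and Seshadri
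\cite{NS}. In \cite{BBN}, Balaji, Barik and Nagaraj carried the construction over to Higgs
bundles. One starts with coprime integers $n,d$ and a regular surface $\X$ over
$S=\spec\CC[[t]]$, in which a smooth curve of genus $g\geq 2$ degenerates to an irreducible
curve $X_0$ with one node. The outcome is a flat $S$-scheme $\M_{GHB,S}$ with these
properties:
\begin{enumerate}
\item its generic fibre parametrises stable Higgs bundles of rank $n$ and degree $d$;
\item it is regular, and its closed fibre $\M_{GHB}$ has normal crossings;
\item a point of $\M_{GHB}$ is a Higgs bundle on $X_0$, or on a curve obtained by replacing
the node with a chain of projective lines.
\end{enumerate}

In \cite{Hit}, Hitchin found a symplectic form on the moduli of Higgs bundles on a smooth
curve. Its algebraic description is due to Biswas and Ramanan \cite{BR} and to Bottacin
\cite{Bot}. In \cite{Das}, Das asked how this form degenerates, and answered the question
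with the following theorem. We reprove it in \S\ref{smooth} and \S\ref{main}.

\begin{thm}[{\cite[Theorem 1.1 and \S5]{Das}}]\label{Main}
Hitchin's form on the generic fibre extends uniquely to a relative log-symplectic form on
$\M_{GHB,S}\to S$. The extension restricts to a log-symplectic form on $\M_{GHB}$.
\end{thm}

We know of two earlier proofs. Both construct the form at every point of the closed fibre,
and so must handle chains of every length. In \cite[\S\S3--5]{Das}, Das compares two log
structures on the moduli space and computes its tangent space relative to Olsson's stack of
log structures. This requires a study of the infinitesimal automorphisms of the log
structure and of the chain. In \cite{BDP}, Ben-Bassat, Das and Pantev show that the stack of
expanded degenerations has zero log-cotangent complex over $S$, and then apply shifted
symplectic geometry to a derived mapping stack. Their result concerns the whole moduli
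stack, which we do not consider.

Our observation is that the points with a chain can be ignored. Let $U$ be the smooth locus
of $\M_{GHB,S}\to S$. Its complement has codimension at least two.
\begin{enumerate}
\item No chain occurs over $U$. The function $t$ would vanish to first order along such a
chain, whereas it vanishes to second order at the node of $\X$, to which the chain is
contracted.
\item So $U$ parametrises ordinary Higgs bundles on the fibres of $\X\to S$. The classical
formula defines a relative $2$-form on $U$, which is non-degenerate by Serre duality.
\item The matrix of this form in a logarithmic frame extends across codimension two, and so
does the inverse matrix.
\end{enumerate}
The only inputs are the construction of the degeneration, duality for nodal curves, and the
classical theorem for a smooth curve.

In \S\ref{compl}, which is not needed for Theorem \ref{Main}, we deduce two further results
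of \cite{Das}. One is the description of the log-tangent space, the main step of the
original proof. The other is the computation of the Poisson ranks.

\subsection{Acknowledgement of sources}
The material of \S\ref{pairing} is that of \cite{BR} and \cite{Bot}. Building a symplectic
form away from codimension two is the method of Beauville \cite{Bea} for Hilbert schemes.
Nagai \cite{Nag} uses a logarithmic variant for degenerations of Hilbert squares of K3
surfaces. Recently Das \cite{DasGPH} extended a Poisson structure across codimension two on
a related space, the moduli of generalised parabolic Hitchin pairs. Lemma \ref{nochain}
adapts the familiar proof that sections of a regular model avoid the singular points of the
closed fibre \cite[\S3.1]{BLR}. What we add is that this lemma reduces Theorem \ref{Main} to
the classical computation.

\subsection{Notation and convention}
\begin{itemize}
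\item $S=\spec\CC[[t]]$. For a scheme $T$ we put
$T[\epsilon]=T\times\spec\CC[\epsilon]/(\epsilon^2)$.
\item $\X\to S$ is flat and projective, and $\X$ is regular. The generic fibre is a smooth
curve of genus $g\geq2$. The closed fibre $X_0$ is irreducible, and its only singularity is
a node $x$. We write $\X_T=\X\times_S T$.
\item $K_{Y/T}$, or just $K$, is the relative dualising sheaf of a family of nodal curves
$Y\to T$.
\item The rank $n$ and the degree $d$ are coprime, and $m=n^2(g-1)+1$.
\item From now on $\M=\M_{GHB,S}$ and $D=\M_{GHB}$, and $U\subset\M$ is the open set where
$\M\to S$ is smooth.
\item \emph{Hartogs' theorem} is the following fact. On a normal noetherian scheme, a
section of a vector bundle defined outside a closed set of codimension $\geq2$ extends
uniquely.
\end{itemize}

\section{\textbf{Preliminaries}}

\subsection{On the moduli of Gieseker-Higgs bundles}\label{moduli}
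For $r\geq1$, let $X_r$ be the nodal curve obtained from the normalisation of $X_0$ by
joining the two preimages of $x$ with a chain of $r$ projective lines. Let
$\pi_r:X_r\to X_0$ be the map contracting the chain to $x$.

\begin{defe}
A \emph{modification} over an $S$-scheme $T$ is a proper, flat, finitely presented
$T$-scheme $Y$ with a $T$-morphism $\pi:Y\to\X_T$, each geometric fibre of which is an
isomorphism or one of the maps $\pi_r$. It is \emph{trivial} if $\pi$ is an isomorphism.
\end{defe}

A morphism of flat, finitely presented $T$-schemes is an isomorphism if it is so on every
fibre \cite[17.9.5]{EGA}. Hence a modification is trivial as soon as no fibre has a chain.

\begin{defe}
A \emph{family of stable Gieseker-Higgs bundles} over $T$ consists of a modification $Y$, a
vector bundle $E$ of rank $n$ on $Y$, and a homomorphism $\phi:E\to E\otimes K_{Y/T}$, such
that on every geometric fibre
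\begin{enumerate}
\item the restriction of $E$ to each line of the chain is
$\OO(1)^{\oplus a}\oplus\OO^{\oplus(n-a)}$ for some $a\geq1$;
\item $(\pi_*E,\pi_*\phi)$ is a stable torsion-free Higgs pair of degree $d$.
\end{enumerate}
\end{defe}

Theorem \ref{Main} is a statement about the quasi-projective $S$-scheme $\M$ of
\cite[Theorem 1.1]{BBN}. We take its two basic properties in the form in which they are
quoted in \cite[\S2.1]{Das} (see also Remark \ref{twist}).
\begin{enumerate}
\item[(M1)] $\M$ represents the \'etale sheaf associated with the functor of isomorphism
classes of such families. That is, universal families exist \'etale locally on $\M$, and two
families define the same map to $\M$ exactly when they are \'etale locally isomorphic.
\item[(M2)] $\M$ is regular and flat over $S$, and $D=\{t=0\}$ is a reduced divisor with
normal crossings.
\end{enumerate}

\subsection{On relative log-symplectic forms}\label{logforms}
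By (M2), each closed point of $D$ has an \'etale neighbourhood with an \'etale map to
\begin{equation}\label{chart}
\spec\CC[[t]][z_0,\dots,z_r,w_1,\dots,w_l]/(z_0\cdots z_r-t)
\end{equation}
that sends it to the origin. In this chart the relative log-cotangent sheaf
$\Omega^1_{\M/S}(\log D)$ is generated by the $dz_i/z_i$ and the $dw_j$, with the single
relation $\sum dz_i/z_i=0$. Three facts can be read off.
\begin{enumerate}
\item $\Omega^1_{\M/S}(\log D)$ is a vector bundle. We write $\Omega^q_{\M/S}(\log D)$ for
its exterior powers and $T_{\M/S}(-\log D)$ for its dual.
\item Its restriction to $U$ is $\Omega^1_{U/S}$. This is the case $r=0$.
\item $\M\setminus U$ is locally the union of the sets $\{z_i=z_j=0\}$, $i\neq j$. So it has
codimension $\geq2$ in $\M$.
\end{enumerate}

\begin{defe}
A \emph{relative log-symplectic form} on $\M$ is a section of $\Omega^2_{\M/S}(\log D)$ that
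is non-degenerate at every point and closed under the relative exterior derivative. A
\emph{log-symplectic form} on $D$ is a section of $\Omega^2_{\M/S}(\log D)|_D$ with the same
two properties.
\end{defe}

\subsection{On the classical pairing}\label{pairing}
Let $Y\to T=\spec A$ be a proper flat family of connected nodal curves, with $A$ noetherian,
and let $(E,\phi)$ be a Higgs bundle on $Y$. Consider the complex
\[
\Cb=\big[\,\End E\xrightarrow{\ [\,\cdot\,,\phi]\ }\End E\otimes K\,\big]
\]
in degrees $0$ and $1$. On an affine cover $\{W_i\}$ of $Y$, a class in $\HH^1(Y,\Cb)$ is
given by a cocycle $(s_{ij},a_i)$, where
\[
s_{ij}+s_{jk}=s_{ik},\qquad a_i-a_j=[s_{ij},\phi],
\]
modulo the coboundaries $(b_i-b_j,[b_i,\phi])$. These equations say that the maps
$1+\epsilon s_{ij}$ glue the Higgs bundles $(E|_{W_i}[\epsilon],\phi+\epsilon a_i)$. Thus
$\HH^1(Y,\Cb)$ is the set of isomorphism classes of deformations of $(E,\phi)$ to
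$Y[\epsilon]$. Put
\begin{equation}\label{pair}
\big\langle(s_{ij},a_i),(s'_{ij},a'_i)\big\rangle
=\int\big\{\tr(s_{ij}a'_j-a_is'_{ij})\big\},
\end{equation}
where $\int:H^1(Y,K)\to A$ is the trace map of duality theory. The identity
\begin{equation}\label{inv}
\tr([s,\phi]s')=-\tr(s[s',\phi])
\end{equation}
shows that the cochain in braces is a cocycle, and that it is zero when the two arguments
are equal. It also shows that this cochain equals $\tr(b_ia'_i)-\tr(b_ja'_j)$ when the first
argument is the coboundary of $(b_i)$. So \eqref{pair} is an alternating $A$-bilinear form
on $\HH^1(Y,\Cb)$. It commutes with base change, because $\int$ does
\cite[Theorem 3.6.5]{Con}.

\begin{lema}\label{serre}
If $A$ is a field, the form \eqref{pair} is non-degenerate.
\end{lema}
\begin{proof}
Let $\delta^q:H^q(\End E)\to H^q(\End E\otimes K)$ be induced by $[\,\cdot\,,\phi]$. There
is an exact sequence
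\[
0\to\coker\delta^0\to\HH^1(\Cb)\to\ker\delta^1\to0.
\]
By \eqref{inv}, Serre duality identifies $\delta^1$ with minus the transpose of $\delta^0$.
It therefore pairs $\ker\delta^1$ perfectly with $\coker\delta^0$. Setting $s'=0$ in
\eqref{pair}, we see that $\coker\delta^0$ is isotropic and that \eqref{pair} induces this
perfect pairing. So a vector in the radical maps to zero in $\ker\delta^1$. It then lies in
$\coker\delta^0$ and annihilates $\ker\delta^1$, hence is zero.
\end{proof}

For a smooth curve, \eqref{pair} is Hitchin's symplectic form on the moduli space of stable
Higgs bundles, and in particular it is a closed $2$-form (\cite[\S4]{BR},
\cite[\S4]{Bot}). This applies to the generic fibre of $\M$, since the algebraic closure of
$\CC((t))$ is isomorphic to $\CC$.

\section{\textbf{The smooth locus of the degeneration}}\label{smooth}

\begin{lema}\label{nochain}
If $T$ is smooth over $S$, then every modification $Y\to\X_T$ is trivial.
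\end{lema}
\begin{proof}
Recall that for a regular local ring $(B,\mathfrak m)$ and $0\neq t\in\mathfrak m$, the ring
$B/tB$ is regular if and only if $t\notin\mathfrak m^2$. As $\X$ is regular and $X_0$ is
singular at $x$, we have $t\in\mathfrak m_x^2$ in $\OO_{\X,x}$.

Suppose that some geometric fibre of $Y\to T$ has a chain. Choose a point of the chain that
is not a node of that fibre, and let $y$ be its image in $Y$. The flat morphism $Y\to T$ is
smooth at $y$, hence so is $Y\to S$. Therefore $t\notin\mathfrak m_y^2$. But the
$S$-morphism $Y\to\X$ sends $y$ to $x$, which gives $t\in\mathfrak m_y^2$. This is a
contradiction.
\end{proof}

\begin{prop}\label{onU}
Hitchin's form extends to a section $\omega_U$ of $\Omega^2_{U/S}$ that is non-degenerate at
every point of $U$.
\end{prop}
\begin{proof}
Let $V=\spec A\to U$ be an \'etale map over which there is a universal family. By Lemma
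\ref{nochain}, this family is a Higgs bundle $(E,\phi)$ on the product $\X_V=\X\times_SV$. A
vector field $u\in H^0(V,T_{V/S})$ is an $S$-morphism $V[\epsilon]\to V$ extending the
identity. Pulling $(E,\phi)$ back along it gives a deformation on $\X_V[\epsilon]$. This
defines the Kodaira-Spencer map
\begin{equation}\label{KS}
\kappa:H^0(V,T_{V/S})\to\HH^1(\X_V,\Cb).
\end{equation}
A cocycle for $\kappa(u)$ is obtained by applying $u$ to the transition matrices of $E$ and
to the local matrices of $\phi$, so $\kappa$ is $A$-linear. Hence
\[
\omega_V(u,u')=\langle\kappa(u),\kappa(u')\rangle\in A
\]
defines a section of $\Omega^2_{V/S}$. This construction commutes with \'etale localisation
and depends only on the isomorphism class of $(E,\phi)$. By (M1), the $\omega_V$ descend to
a form $\omega_U$ on $U$. On the generic fibre it is Hitchin's form, by \S\ref{pairing}.

Let $v:\spec k\to V$ be a geometric point. The value of $\omega_V$ at $v$ is the pull-back
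of \eqref{pair} under the Kodaira-Spencer map $\kappa_v:T_{V/S}|_v\to\HH^1(\X_k,\Cb)$. By
Lemma \ref{serre}, it is enough to show that $\kappa_v$ is bijective.

Every \'etale cover of $\spec k[\epsilon]$ has a section. So (M1) identifies $T_{V/S}|_v$
with the set of isomorphism classes of families over $k[\epsilon]$ whose closed fibre is
isomorphic to $(\X_k,E_v,\phi_v)$. In such a family the only fibre has no chain, so the
modification is trivial and the family is a deformation of $(E_v,\phi_v)$ to
$\X_k[\epsilon]$. The choice of identification on the closed fibre is immaterial, because
the automorphisms of a stable pair are scalars. Conversely, every deformation is such a
family, since stability is a condition on fibres. Thus $\kappa_v$ is bijective.
\end{proof}

\section{\textbf{The relative log-symplectic structure}}\label{main}

\begin{proof}[Proof of Theorem \ref{Main}]
By \S\ref{logforms}, the form $\omega_U$ of Proposition \ref{onU} is a section of the vector
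bundle $\Omega^2_{\M/S}(\log D)$, defined outside a closed set of codimension $\geq2$ in the
regular scheme $\M$. By Hartogs' theorem it extends to a section $\omega$ on $\M$.

Let $G$ be the matrix of $\omega$ in a local frame of $T_{\M/S}(-\log D)$. It is invertible
over $U$. The entries of $G^{-1}$ extend by Hartogs' theorem, and the identity $GG^{-1}=1$
persists. So $\omega$ is non-degenerate everywhere.

The generic fibre is dense in $\M$, and $\omega$ restricts there to Hitchin's form. This
proves uniqueness. It also proves $d\omega=0$, because $d\omega$ is a section of the vector
bundle $\Omega^3_{\M/S}(\log D)$ that vanishes on the generic fibre. Finally, $d$ is
$\OO_S$-linear, so $\omega|_D$ is closed as well as non-degenerate.
\end{proof}

\section{\textbf{The log-tangent space and the Poisson ranks}}\label{compl}

We now turn to the points that the proof avoided.

\begin{lema}\label{simple}
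For a stable Gieseker-Higgs bundle over an algebraically closed field, the spaces
$\HH^0(\Cb)$, $\HH^1(\Cb)$, $\HH^2(\Cb)$ have dimensions $1$, $2m$, $1$.
\end{lema}
\begin{proof}
Let $f\in\HH^0(\Cb)$ be an endomorphism of $(E,\phi)$. By stability $\pi_*f$ is a scalar.
After subtracting it, we may assume that $f$ vanishes off the chain $R$ (if there is one),
and hence at the two ends of $R$. For $\sigma\in H^0(E|_R)$, the section $f\sigma$ extends
by zero to a torsion section of $\pi_*E$, so $f\sigma=0$. Such sections $\sigma$ generate
$E|_R$: the bundle is globally generated on each line, so a section on one line can be
continued along the chain. Thus $f=0$ and $\dim\HH^0=1$.

Next, $\HH^2=\coker\delta^1$ is dual to $\HH^0=\ker\delta^0$. Finally
$\chi(\Cb)=-n^2(2g-2)$ by Riemann-Roch.
\end{proof}

\begin{coro}[{cf.\ \cite[\S\S4--5]{Das}}]\label{tangent}
At every point $(X_r,E,\phi)$ of $D$, the fibre of $T_{\M/S}(-\log D)$ is canonically
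isomorphic to $\HH^1(X_r,\Cb)$, and $\omega$ is given on it by \eqref{pair}.
\end{coro}
\begin{proof}
Let $V\to\M$ be \'etale, with a universal family on $p:Y\to V$. The scheme $V$ is reduced,
and the dimensions in Lemma \ref{simple} are constant. By cohomology and base change,
$R^1p_*\Cb$ is a vector bundle with fibres $\HH^1(\Cb)$. Over the preimage of $U$, the map
\eqref{KS} is an isomorphism from the log-tangent bundle to $R^1p_*\Cb$. This map and its
inverse extend to $V$ by Hartogs' theorem. The extension carries $\omega$ to \eqref{pair},
since it does so on a dense open set.
\end{proof}

The bracket $\{f,h\}=\omega^{-1}(df,dh)$ is $\OO_S$-linear, so it induces a Poisson
structure on $D$. Put $\partial^0D=D$, and let $\partial^{r+1}D$ be the reduced singular
locus of $\partial^rD$.

\begin{coro}[{cf.\ \cite[Theorem 1.2]{Das}}]
The Poisson rank at each closed point of $\partial^rD\setminus\partial^{r+1}D$ is $2m-2r$.
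\end{coro}
\begin{proof}
Multiplying $\phi$ by $c\in\CC^*$ sends a cocycle $(s,a)$ to $(s,ca)$, so it multiplies
$\omega$ by $c$. The vector field $\xi$ generating this action on $U$ extends to a section
of $T_{\M/S}(-\log D)$ by Hartogs' theorem. Cartan's formula gives $\omega=d\lambda$, where
$\lambda=\iota_\xi\omega$.

The given point $z$ is the origin of a chart \eqref{chart} with $r+1$ branches. The fields
$\theta_i=z_i\partial_{z_i}-z_0\partial_{z_0}$, $1\leq i\leq r$, span an $r$-dimensional
subspace $N$ of the log-tangent space at $z$. They commute, and $(\theta_if)(z)=0$ for every
function $f$. So
$\omega(\theta_i,\theta_j)=\theta_i\lambda(\theta_j)-\theta_j\lambda(\theta_i)$ vanishes at
$z$, that is, $N\subset N^\perp$.

The differentials of functions at $z$ span the annihilator of $N$, which $\omega$ identifies
with $N^\perp$. The Poisson rank is therefore the rank of $\omega$ on $N^\perp$. By Lemma
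\ref{simple} and Corollary \ref{tangent}, this is $\dim N^\perp/N=2m-2r$.
\end{proof}

\begin{rema}\label{twist}
Property (M2) is needed even to state Theorem \ref{Main}. The arXiv version of \cite{BBN}
constructs $\M$ for any twisting line bundle, but states (M2) for one of degree $>2g-2$. For
the convenience of the reader, we explain why it holds for $K$.

By \cite[\S4]{Gie} and \cite[Appendix]{NS}, the modification $X_r\to X_0$ has a versal
deformation over $\CC[[z_0,\dots,z_r]]$, with $t=z_0\cdots z_r$. It suffices to show that
$(E,\phi)$ lifts along any small extension of the modification. For then this ring and the
completed local ring of $\M$ become isomorphic over $\CC[[t]]$ after power series variables
are adjoined, which gives (M2).

The bundle lifts, since $H^2(\End E)=0$. The obstruction to lifting $\phi$ is a class
$o\in H^1(\End E\otimes K)$, and changing the lift of $E$ changes $o$ by an arbitrary
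element of the image of $\delta^1$. By Lemma \ref{simple}, this image is the kernel of the
trace map to $H^1(K)$. Now $\tr o$ is the obstruction to lifting $\tr\phi$. It vanishes,
because for a family of nodal curves the direct image of $K$ commutes with base change. So
$o=0$ for a suitable lift of $E$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BBN} V. Balaji, P. Barik and D. S. Nagaraj, \emph{A degeneration of moduli of
Hitchin pairs}, Int. Math. Res. Not. IMRN (2016); arXiv:1308.4490.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BDP} O. Ben-Bassat, S. Das and T. Pantev, \emph{Moduli stacks of Higgs bundles on
stable curves}, Moduli \textbf{3} (2026); arXiv:2310.07778.

\bibitem{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin
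pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer,
1990.

\bibitem{Bot} F. Bottacin, \emph{Symplectic geometry on moduli spaces of stable pairs},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 391--433.

\bibitem{Con} B. Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math.
\textbf{1750}, Springer, 2000.

\bibitem{Das} S. Das, \emph{Relative log-symplectic structure on a semi-stable degeneration
of moduli of Higgs bundles}, Adv. Math. (2022); arXiv:2101.07056.

\bibitem{DasGPH} S. Das, \emph{Infinitesimal deformations of generalized parabolic Hitchin
pairs}, arXiv:2608.29780.

\bibitem{Gie} D. Gieseker, \emph{A degeneration of the moduli space of stable bundles},
J. Differential Geom. \textbf{19} (1984), 173--206.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
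quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{Hit} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{Nag} Y. Nagai, \emph{On monodromies of a degeneration of irreducible symplectic
K\"ahler manifolds}, Math. Z. \textbf{258} (2008); arXiv:math/0605223.

\bibitem{NS} D. S. Nagaraj and C. S. Seshadri, \emph{Degenerations of the moduli spaces of
vector bundles on curves II (generalized Gieseker moduli spaces)}, Proc. Indian Acad. Sci.
Math. Sci. \textbf{109} (1999), 165--201.

\end{thebibliography}
\end{document}
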